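\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\F{\mathcal F}
\def\S{\mathcal S}
\def\cR{\mathcal R}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\La{\Lambda}
\def\de{\delta}
\def\veps{\varepsilon}
\def\wt{\widetilde}
\def\dist{\operatorname{dist}}

\begin{document}

\title{A Kalman-type criterion for almost sure stabilization of regime-switching processes based on discrete time observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which regime-switching diffusions can be stabilized almost surely when the control reaches only part of the state. For a linear system with a scalar Wiener noise and no switching, the answer is the deterministic one. The system is stabilizable if and only if its uncontrollable part, defined by a Kalman rank test, has a negative Lyapunov exponent. The controllable part can be given any decay rate, whatever the noise intensity, by a periodic linear feedback based on discrete time observations. We prove the stabilization theorem for state-dependent switching, under an algebraic condition which for scalar noise is equivalent to a natural form of controllability. The rank test fails for the first moment, and it fails for two noises. For any number of noises and no switching, we characterize algebraically the linear systems whose moments of all orders $p<1$ can be stabilized at every rate.
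\end{abstract}

\section{Introduction}

We study the controlled regime-switching process
\begin{equation}\label{1.1}
\d X(t)=\sum_{k=0}^m\big[A_k(\La(t))X(t)+B_k(\La(t))u(t)+f_k(X(t),\La(t))\big]\d W_k(t),
\end{equation}
where $X(t)\in\R^d$, $u(t)\in\R^{d'}$, $W_0(t)=t$, and $W=(W_1,\dots,W_m)$ is a Wiener process with $m\ge1$. The mode $\La(t)$ takes values in $\S=\{1,\dots,M\}$ and jumps from $i$ to $j\ne i$ with intensity $q_{ij}(X(t))$. The pair $(X,\La)$ is observed every $\tau$ units of time, and we look for a stabilizing feedback
\begin{equation}\label{1.2}
u(t)=K(\de(t),\La(\de(t)))\,X(\de(t)),\qquad \de(t)=[t/\tau]\tau .
\end{equation}
The matrix $K(t,i)$ is to be periodic and piecewise constant in $t$, and independent of $\tau$. We call it a \emph{periodic gain}.

Stabilization of switching diffusions from discrete time observations goes back to Mao \cite{M13}; see also \cite{You,LMMY}. Shao \cite{S17} let the mode be sampled too. Shao and Xi \cite{SX} considered almost sure stability with state-dependent rates, for a control acting on every coordinate, by estimating the second moment. Mao \cite{M16} used moments of small order to pass from continuous to discrete observations. Sun et al.\ \cite{Sun} recently made this passage, with high probability, for locally Lipschitz systems. These works start from a feedback that satisfies a Lyapunov or moment inequality. They do not determine which systems possess a stabilizing feedback.

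For $\dot x=Ax+Bu$ that question has a classical answer \cite{Won,Hau}: the controllable part can be given any decay rate, and the rest cannot be influenced. With multiplicative noise the theory is mainly one of second moments. Strong noise then destroys stabilizability in general \cite{WW}, and controllability requires restrictive conditions on the noise \cite{BQT,LW}; see \cite{GM} for Markov switching. For almost sure stabilization, the closest results concern systems without Wiener noise. Fang and Loparo \cite{FL} showed that controllability of the individual modes suffices. Colonius and Mazanti \cite{CM} obtained arbitrary decay rates for controllable subsystems that share a randomly switched input. With Wiener noise there are sufficient conditions in the form of matrix inequalities, such as \cite{HBY}, but we know of no counterpart of the classical theorem.

We prove such a counterpart. Its simplest case concerns
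\[
\d X=(AX+Bu)\,\d t+(CX+Du)\,\d W
\]
with scalar $W$. Let $\cR$ be the smallest subspace that contains the ranges of $B$ and $D$ and is invariant under $A$ and $C$. No control affects the equation induced on $\R^d/\cR$. We show that \emph{the system is almost surely exponentially stabilizable if and only if the top Lyapunov exponent of that equation is negative}, and that a feedback \eqref{1.2} then works for all small $\tau$. In particular, if $(A,B)$ is controllable, every decay rate is attainable for every $C$ and $D$. This includes systems that cannot be stabilized in any moment of order $p\ge1$.

The main result, Theorem \ref{main}, allows state-dependent rates, several noises and certain nonlinear terms. No single mode need be controllable, and the gain depends on the rates only through their bounds. Theorems \ref{ctrl}, \ref{kalman} and \ref{moment} give necessary and sufficient conditions.

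The proof uses the noise of the system as an actuator. Suppose that a direction $v$ is already under control and that its noise $Cv$ points in a new direction. If the $v$-coordinate is held at $n$ times the new coordinate $\xi$, then $\d\xi\approx n\xi\,\d W$. So $\xi$ collapses, in every moment of order $p<1$, within a time of order $n^{-2}$. Two difficulties arise. The step has to be iterated, although each step makes the state very large, and a change of mode may interrupt it while the state is large. Both are handled in $L^p$ with $p<1$.

The collapse of an exponential martingale is the familiar mechanism of stabilization by noise \cite{Kh,M94}, and is related to Dudley's representation theorem \cite{Du}. Enlarging a subspace by high gain comes from J.~C.~Willems' almost invariant subspaces \cite{Wi}. Our passage to discrete observations follows the finite-time comparison of \cite{M16}.

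Section 2 states the conditions and constructs the gains. Section 3 proves the stabilization theorems and shows by examples where they stop. Appendix A proves that our algebraic condition expresses controllability.

\section{Preliminary results}

We impose two conditions on the rates.
\begin{itemize}
\item[(\textbf{Q1})] For $i\ne j$, the function $q_{ij}$ is Borel and $0\le q_{ij}\le H$, where $H>0$.
\item[(\textbf{Q2})] There are $q_*\in(0,H]$ and a strongly connected directed graph on $\S$, without loops, such that $q_{ij}\ge q_*$ for each edge $(i,j)$.
\end{itemize}
The case $M=1$ is allowed. We use Skorokhod's representation of $\La$. Take a Poisson random measure of unit intensity on $(0,\infty)\times\S\times[0,H]$, independent of $W$. At an atom $(t,j,z)$ the mode jumps to $j$ if $j\ne\La(t-)$ and $z<q_{\La(t-)j}(X(t))$. Let $(\F_t)$ be the usual filtration of $W$ and this measure. A control is \emph{admissible} if it is progressively measurable and $\int_0^t|u|^2\d s<\infty$ a.s.\ for all $t$.

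Next we define three kinds of subspaces. Let $\cR$ be the smallest subspace that contains the ranges of all $B_k(i)$ and is invariant under all $A_k(i)$, for $0\le k\le m$ and $i\in\S$. Let $\pi$ be the orthogonal projection onto $\cR^\perp$. The directions actuated without noise in mode $i$ form the space
\[
N_i=\{B_0(i)w:\ B_1(i)w=\dots=B_m(i)w=0\}.
\]
Call a subspace $R$ \emph{$i$-closed} if, for all $v\in R$ and $w\in\R^{d'}$, the vectors $b_k=A_k(i)v+B_k(i)w$ satisfy
\begin{equation}\label{closed}
\dim\big((R+\operatorname{span}\{b_1,\dots,b_m\})/R\big)\le1
\quad\Longrightarrow\quad b_0,b_1,\dots,b_m\in R .
\end{equation}
An intersection of $i$-closed subspaces is $i$-closed. So there is a smallest one, $R_i$, and $N_i\subset R_i\subset\cR$. When $m=1$ the premise of \eqref{closed} always holds. Then $R_i$ is the Kalman space of mode $i$: it is spanned by the columns of $B_0(i),B_1(i)$ and their images under all products of $A_0(i),A_1(i)$.

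Our conditions on the coefficients are as follows.
\begin{itemize}
\item[(\textbf{H1})] Each $f_k(\cdot,i)$ is globally Lipschitz, vanishes at $0$ and takes values in $\cR$.
\item[(\textbf{H2})] There are a walk $i_1,\dots,i_L$ in the graph and subspaces $V_1=\cR,V_2,\dots,V_L$, $V_{L+1}=\{0\}$ such that, for $1\le l\le L$ and $0\le k\le m$,
\[
R_{i_l}\subset V_l\subset R_{i_l}+V_{l+1},\qquad A_k(i_l)V_l\subset V_l,\qquad f_k(\R^d,i_l)\subset N_{i_l}.
\]
\end{itemize}
Under (Q1) and (H1), solving a Lipschitz equation between successive atoms and observation times gives a unique global solution.

\begin{rem}\label{cases}
For a linear system, meaning that all $f_k=0$, (H2) holds in each of the following cases.
\begin{itemize}
\item[(a)] $m=1$ and there is no switching.
\item[(b)] $R_i=\cR$ for at least one mode $i$. Take $L=1$.
\item[(c)] $m=1$ and $A_0,A_1$ do not depend on the mode, so that only the actuators switch. Take a walk through all modes and $V_l=R_{i_l}+\dots+R_{i_L}$.
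\end{itemize}
If $N_i=\R^d$ for one mode, (H2) holds for every $m$ and all $f_k$ satisfying (H1). This is the fully actuated situation of \cite{SX}.
\end{rem}

\begin{thm}\label{ctrl}
Let the system be linear with $m=1$. Assume (Q1) and (Q2), and that $q_{ij}\equiv0$ whenever $i\neq j$ and $(i,j)$ is not an edge. Then (H2) holds if and only if for every initial value $(x,i)\in\cR\times\S$ there is $T>0$ such that
\begin{equation}\label{null}
\inf_{\eta>0}\ \sup_{u\ \mathrm{admissible}}\p(|X(T)|\le\eta)>0 .
\end{equation}
\end{thm}

The proof is in Appendix A. The theorem is not used elsewhere.

For the rest of this section fix $p\in(0,1)$. We work under the reference law $\p^\circ$, for which $q_{ij}\equiv H$ for all $i\ne j$. Then $\La$ is independent of $W$, and its number $\nu$ of jumps in $[0,t]$ is Poisson with mean $(M-1)Ht$. The usual $L^2$ estimates for Lipschitz equations therefore hold conditionally on $\La$. They yield $L^p$ estimates by Jensen's inequality, and we combine these using $|a+b|^p\le|a|^p+|b|^p$.

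A \emph{gain of length $h$} is a map $K:[0,h)\times\S\to\R^{d'\times d}$ that is a right-continuous step function of $t$ with finitely many steps. In this section gains act with continuous observation, $u(t)=K(t,\La(t))X(t)$.

Fix a mode $i$ for which all $f_k(\cdot,i)$ take values in $N_i$, and write $A_k,B_k$ for $A_k(i),B_k(i)$. Projections need not be orthogonal. For a projection $P$, set $P[j]=P$ if $j=i$ and $P[j]=I$ otherwise. Call a subspace $R$ \emph{free} if, for every projection $P$ with kernel $R$ and every $\veps>0$, some gain of length $h\le\veps$ achieves
\begin{equation}\label{free}
\E^\circ_{x,j}\big|X(h)-P[j]x\big|^p\le\veps|x|^p,\qquad (x,j)\in\R^d\times\S .
\end{equation}

Given a projection $P$ and a matrix $K$, define the \emph{held process} $Z=Z^x$ as follows. Set $Z(0-)=x$. At the start of each sojourn of $\La$ in $i$, including one that starts at time $0$, replace $Z$ by $PZ$. During that sojourn let
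\begin{equation}\label{held}
\d Z=\sum_{k=0}^mP(A_k+B_kK)Z\,\d W_k .
\end{equation}
In the other modes let $Z$ follow \eqref{1.1} with $u=0$. Given $\La$, each sojourn in $[0,T]$ multiplies the mean square distance of two solutions by at most a constant. Since $\nu$ has all exponential moments,
\begin{equation}\label{lip}
Z^0=0,\qquad \E^\circ|Z^x(T)-Z^{x'}(T)|^p\le C|x-x'|^p .
\end{equation}

\begin{lem}\label{hold}
Let $R\supset N_i$ be free and let $P$ be a projection with kernel $R$. For every matrix $K$ and all $T,\veps>0$, some gain of length $T$ achieves
\[
\E^\circ_{x,j}|X(T)-Z^x(T)|^p\le\veps|x|^p,\qquad (x,j)\in\R^d\times\S .
\]
\end{lem}

\begin{proof}
\textbf{Step 1: repeated projections.} Divide $[0,T]$ into intervals of equal length $\Delta\le1$. Let $\wt X$ start from $\wt X(0-)=x$ and solve \eqref{1.1} with $u=\mathbf 1_{\{\La=i\}}K\wt X$, except that it is multiplied by $P[\La(r\Delta)]$ at each grid point $r\Delta<T$. In this step expectations are conditional on $\La$, and constants do not depend on $\Delta$ or $\La$.

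Consider a sojourn $[s,t)$ in $i$, truncated at $T$, which contains a grid point. Let $s'$ be its first grid point. On $[s',t)$ the process $P\wt X$ is continuous. Since $Pf_k(\cdot,i)=0$, it satisfies
\[
\d(P\wt X)=\sum_kP(A_k+B_kK)\wt X\,\d W_k .
\]
For $\theta\in[s',t)$, let $r\Delta$ be the last grid point not after $\theta$. Then $\wt X(r\Delta)=P\wt X(r\Delta)$, so
\[
\E^\circ|(I-P)\wt X(\theta)|^2\le C\Delta\,\E^\circ|P\wt X(r\Delta)|^2 .
\]
Compare with \eqref{held}, and use $s'-s\le\Delta$ on the initial piece. Gronwall's inequality gives
\begin{align*}
\E^\circ|\wt X(t-)|^2&\le C\,\E^\circ|\wt X(s-)|^2,\\
\E^\circ|(\wt X-Z)(t-)|^2&\le C\,\E^\circ|(\wt X-Z)(s-)|^2+C\Delta\,\E^\circ|\wt X(s-)|^2 .
\end{align*}
The first bound also holds for a sojourn in $i$ without grid points. Both hold for sojourns in other modes. Thus the conditional mean of $|\wt X(T-)-Z(T)|^2$ is at most $C^{\nu+1}|x|^2$. It is at most $C^{\nu+1}\Delta|x|^2$ once $\Delta$ is shorter than every sojourn. By dominated convergence we can fix $\Delta$ so that, unconditionally,
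\[
\E^\circ|\wt X(T-)-Z(T)|^p\le\tfrac\veps2|x|^p .
\]

\textbf{Step 2: realizing the projections.} Take $\eta<\Delta$. On each grid interval, first apply a gain of length $h\le\eta$ that satisfies \eqref{free} with $\eta$ in place of $\veps$. Then apply $\mathbf 1_{\{\La=i\}}K$. Let
\[
e_r=\sup_{x\ne0,\,j}|x|^{-p}\,\E^\circ_{x,j}|X(r\Delta)-\wt X(r\Delta-)|^p,
\]
so that $e_0=0$. The Markov property, \eqref{free}, and the increment bound for $\wt X$ over a time $h$ give
\[
\E^\circ|(X-\wt X)(r\Delta+h)|^p\le C(e_r+\eta^{p/2})|x|^p .
\]
On the rest of the interval both processes solve the same Lipschitz equation. Hence $e_{r+1}\le C(e_r+\eta^{p/2})$, with $C$ independent of $\eta$. For small $\eta$ we get $e_{T/\Delta}\le\veps/2$.
\end{proof}

The next lemma is the central step.

\begin{lem}\label{extend}
Let $R\supset N_i$ be free, let $v\in R$ and $w\in\R^{d'}$, and put $b_k=A_kv+B_kw$. Let $e\notin R$, and suppose that one of the following holds:
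\begin{itemize}
\item[(a)] $b_1,\dots,b_m$ lie in $R+\R e$, and not all of them lie in $R$;
\item[(b)] $b_1,\dots,b_m$ lie in $R$, and $b_0=-e$.
\end{itemize}
Then $R+\R e$ is free.
\end{lem}

\begin{proof}
Let $P'$ be a projection with kernel $R+\R e$ and range $Y$. Let $\xi(x)$ be the $e$-coordinate of $x$ in the decomposition $\R^d=R\oplus\R e\oplus Y$. For $n\ge1$ define
\[
Px=P'x+\xi(x)e,\qquad P_nx=Px+n\xi(x)v,\qquad K_nx=n\xi(x)w .
\]
We have $Pv=0$, $\xi(v)=0$ and $\xi P=\xi$. It follows that $P$ and $P_n$ are projections with kernel $R$, and that $PP_n=P$ and $P_nP=P_n$.

Let $Z$ be the held process for $(P_n,K_n)$, and put $y=PZ$. During a sojourn in $i$ that starts at $s_0$, we have $y(s_0)=PZ(s_0-)$ and
\begin{equation}\label{fast}
Z=y+n\xi(y)v,\qquad \d y=\sum_{k=0}^m\big[PA_ky+n\xi(y)Pb_k\big]\d W_k .
\end{equation}
Fix $S>0$. We run $Z$ for the time $h_n=S/n^2$ in case (a), and $h_n=S/n$ in case (b).

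Suppose first that $\La\equiv i$ on $[0,h_n]$. In case (a), $Pb_k=c_ke$ for $k\ge1$, where $c=(c_1,\dots,c_m)\ne0$. Use the time $s=n^2t$ and the Wiener process $\wt W(s)=nW(s/n^2)$. The equation for $y$ becomes
\[
\d y=\xi(y)e\;c\cdot\d\wt W
\]
plus linear terms with coefficients $O(1/n)$. In case (b), use $s=nt$. The equation becomes $\d y=-\xi(y)e\,\d s$ plus linear terms with coefficients $O(n^{-1/2})$. By Gronwall's inequality, $y(h_n)$ is within $C_Sn^{-1/2}|x|$ in $L^2$ of $P'x+\mathcal E\xi(x)e$, where
\[
\mathcal E=\exp\big(c\cdot\wt W(S)-\tfrac12|c|^2S\big)\ \text{ in case (a)},\qquad
\mathcal E=\e^{-S}\ \text{ in case (b)}.
\]
Now $\E^\circ\mathcal E^p=\e^{-\kappa S}$, with $\kappa=p(1-p)|c|^2/2$ or $\kappa=p$ respectively. In both cases $\kappa>0$.

If $\La\equiv j\ne i$ on $[0,h_n]$, then $Z(h_n)$ is within $C_S\sqrt{h_n}|x|$ of $x$ in $L^2$.

It remains to consider paths with $\nu\ge1$ jumps. By \eqref{fast} and the same rescaling, a sojourn in $i$ multiplies the conditional second moment of $Z$ by at most $C_Sn^2$. Any other sojourn multiplies it by at most $C_S$. There are $\nu+1$ sojourns, and at most $\nu$ of them are in $i$. Therefore
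\[
\E^\circ\big[|Z(h_n)|^p+|x|^p;\ \nu\ge1\big]
\le|x|^p\sum_{r\ge1}\frac{(C_S\,n^pMHh_n)^r}{r!}.
\]
The sum tends to zero, because $n^ph_n\le Sn^{p-1}$.

Combining the three cases,
\[
\limsup_{n\to\infty}\ \sup_{x\ne0,\,j}|x|^{-p}\,
\E^\circ_{x,j}\big|P[\La(h_n)]Z(h_n)-P'[j]x\big|^p\le(\|\xi\||e|)^p\e^{-\kappa S}.
\]
Choose $S$ large and then $n$ large. With these fixed, approximate $Z(h_n)$ using Lemma \ref{hold}. Finally append a short gain that realizes $P$ as in \eqref{free}. The total length and the total error can be made arbitrarily small, which proves \eqref{free} for $P'$.
\end{proof}

\begin{lem}\label{Rfree}
The subspace $R_i$ is free.
\end{lem}

\begin{proof}
We first treat $N_i$. Let $P$ be a projection with kernel $N_i$. By the definition of $N_i$ there is a matrix $K$ with $B_0K=P-I$ and $B_kK=0$ for $k\ge1$. Apply the gain $n\mathbf 1_{\{\La=i\}}K$ for the time $S/n$. Given $\La$, second moments are at most $C_S|x|^2$, and the probability of a jump tends to zero as $n\to\infty$. Without a jump, $X(S/n)$ tends to $Px+\e^{-S}(I-P)x$ in mode $i$ and to $x$ in the other modes, with $L^2$ error $o(1)|x|$. Taking $S$ large shows that $N_i$ is free.

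Now let $R$ be free, with $N_i\subset R\subsetneq R_i$. Then $R$ is not $i$-closed, so some $(v,w)$ violates \eqref{closed}. If $b_k\notin R$ for some $k\ge1$, case (a) of Lemma \ref{extend} holds with $e=b_k$. Otherwise case (b) holds with $e=-b_0$. In both cases $e\in R_i$, since $R_i$ contains $R$ and is $i$-closed. Thus $R+\R e$ is a larger free subspace of $R_i$. After at most $d$ steps we reach $R_i$.
\end{proof}

\section{Almost sure stabilization of regime-switching processes}

We return to state-dependent rates and to the feedback \eqref{1.2}. With $L$ as in (H2), put $T=L+2$, $X_r=X(rT)$ and $\E_r=\E[\,\cdot\,|\F_{rT}]$.

Let $G$ be the event that $\La$ behaves as follows on $[0,T]$. It reaches $\La(1)=i_1$ by at most $M$ jumps along edges. For $1\le l<L$ it makes exactly one jump in $(l,l+1]$, from $i_l$ to $i_{l+1}$. It makes no jump in $(L,T]$. Let $G_r$ be the corresponding event for $[rT,(r+1)T]$.

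\begin{lem}\label{period}
Assume (Q1), (Q2), (H1) and (H2), and let $p\in(0,1)$. There are $c_0,C_0>0$ with the following property. For each $\veps\in(0,1)$ there are a $T$-periodic gain $K$ and constants $\tau_0,C_K>0$ such that, for $0<\tau\le\tau_0$ and $r\ge0$,
\begin{gather}
\E_r\mathbf 1_{G_r}\ge c_0,\qquad \E_r|X_{r+1}|^p\le C_0|X_r|^p,\label{p1}\\
\E_r\big[|X_{r+1}|^p;G_r\big]\le C_0\big(\veps|X_r|^p+|\pi X_r|^p\big),\label{p2}\\
\E_r\sup_{rT\le t\le(r+1)T}|X(t)|^2\le C_K|X_r|^2 .\label{p3}
\end{gather}
These bounds persist if we add to the coefficients of \eqref{1.1} functions of $(x,u,i)$ that vanish at $(x,u)=0$ and have Lipschitz constant at most $\tau_0$ in $(x,u)$.
\end{lem}

\begin{proof}
\textbf{Step 1: an ideal process.} For each $l$, choose a complement of $R_{i_l}\cap V_{l+1}$ in $V_{l+1}$, and extend it to a complement of $R_{i_l}$ in $\R^d$. Let $P_l$ project onto the latter along $R_{i_l}$. By (H2),
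\begin{equation}\label{PV}
P_lV_l\subset V_l\cap V_{l+1}.
\end{equation}
Under $\p^\circ$, let $Z^x$ be uncontrolled on $[0,1)$ and on $[L+1,T]$. On $[l,l+1)$ let it be the held process for the mode $i_l$, the projection $P_l$ and the matrix $0$. It satisfies \eqref{lip}.

We claim that $Z^x(T)=0$ on $G$ when $x\in\cR$. By (H1), $Z(1-)\in\cR=V_1$. Suppose that $Z(l-)\in V_l$. By (H2) and \eqref{PV}, the space $P_lV_l$ is invariant under each $P_lA_k(i_l)$. So $Z$ stays in $P_lV_l\subset V_{l+1}$ while the mode is $i_l$. For $l<L$, the uncontrolled equation in mode $i_{l+1}$ preserves $V_{l+1}$, by (H2). Hence $Z((l+1)-)\in V_{l+1}$, and the claim follows from $V_{L+1}=\{0\}$. Applying \eqref{lip} with $x'=0$ and with $x'=x-\pi x$, we obtain
\begin{equation}\label{ideal}
\E^\circ|Z^x(T)|^p\le C|x|^p,\qquad \E^\circ\big[|Z^x(T)|^p;G\big]\le C|\pi x|^p .
\end{equation}
This constant does not depend on $\veps$.

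\textbf{Step 2: the gain and the sampling.} On each $[l,l+1)$ use a gain supplied by Lemmas \ref{hold} and \ref{Rfree}. Put $K=0$ on $[0,1)\cup[L+1,T)$, and extend periodically. Let $\hat X$ be the solution with continuous observation. By \eqref{lip} and the Markov property, the gains can be chosen so that
\[
\E^\circ|\hat X(T)-Z^x(T)|^p\le\tfrac\veps2|x|^p .
\]

For $\tau<1$ the sampled input is zero from time $rT$ until the next observation. Each period therefore starts afresh from $(X_r,\La(rT))$, with a shifted observation grid. It suffices to treat $[0,T]$ with an arbitrary shift of the grid.

Given $\La$, the set of $t$ where $K(\de(t),\La(\de(t)))\ne K(t,\La(t))$ has measure at most $(C_K+\nu)\tau$. Increments of $\hat X$ over a time $\tau$ have mean square at most $C_K\tau|x|^2$. If the added terms have Lipschitz constant $\eta\le1$, Gronwall's inequality gives
\[
\E^\circ|X(T)-\hat X(T)|^2\le C_K(\tau+\eta^2)|x|^2,\qquad
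\E^\circ\sup_{t\le T}|X(t)|^2\le C_K|x|^2 .
\]
For small $\tau_0$ we conclude that
\begin{equation}\label{close}
\E^\circ|X(T)-Z^x(T)|^p\le\veps|x|^p .
\end{equation}

\textbf{Step 3: state-dependent rates.} The closed-loop state is a nonanticipating functional of $(W,\La)$. By the change of intensity formula for point processes \cite[Chapter VIII]{Br}, the law of $(W,\La)$ on $[0,T]$ has, with respect to $\p^\circ$, the density
\[
\prod_{s\le T:\ \La(s)\ne\La(s-)}\frac{q_{\La(s-)\La(s)}(X(s))}{H}\ 
\exp\int_0^T\sum_{j\ne\La(s)}\big(H-q_{\La(s)j}(X(s))\big)\d s .
\]
This density is at most $\e^{MHT}$, and on $G$ it is at least $(q_*/H)^{M+L}$. Moreover $\p^\circ(G)>0$ for every initial mode. Together with \eqref{ideal} and \eqref{close}, this proves the lemma.
\end{proof}

We can now state the main result. We use the convention $\log0=-\infty$.

\begin{thm}\label{main}
Assume (Q1), (Q2), (H1) and (H2). For every $\gamma>0$ there are a periodic gain and $\tau_0>0$ such that, for $0<\tau\le\tau_0$ and every initial value $(x,i)$, the solution of \eqref{1.1}--\eqref{1.2} satisfies
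\begin{equation}\label{rate}
\limsup_{t\to\infty}\frac{\log|X(t)|}{t}\le
\max\Big\{-\gamma,\ \limsup_{t\to\infty}\frac{\log|\pi X(t)|}{t}\Big\}\qquad\text{a.s.}
\end{equation}
If $\cR=\R^d$, the right side is $-\gamma$, and there are $s,C>0$ such that
\begin{equation}\label{sup}
\E\sup_{t\ge0}\big(\e^{\gamma t}|X(t)|\big)^s\le C|x|^s .
\end{equation}
The gain and the constants depend on the rates only through $H$, $q_*$ and the graph.
\end{thm}

\begin{proof}
Apply Lemma \ref{period} with $p=1/2$, and set
\[
\zeta_r=\log\max\Big\{\veps^2,\ \frac{|X_{r+1}|}{|X_r|+\veps^{-2}|\pi X_r|}\Big\},
\]
with $0/0=0$. By \eqref{p1} and \eqref{p2},
\[
\E_r\e^{\zeta_r/2}\le C_0+1,\qquad \E_r\big[\e^{\zeta_r/2};G_r\big]\le(2C_0+1)\veps .
\]
Use $\zeta_r\le2\e^{\zeta_r/2}$ off $G_r$ and Jensen's inequality on $G_r$. If $(2C_0+1)\veps<c_0$, this gives
\[
\E_r\zeta_r\le2(C_0+1)+2c_0\log\frac{(2C_0+1)\veps}{c_0}.
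\]
Since $c_0$ and $C_0$ do not depend on $\veps$, we can fix $\veps$ so that $\E_r\zeta_r\le-3\gamma T$.

The $\zeta_r$ are bounded below and have uniformly bounded second moments. By the strong law for martingales, $\sum_{j<r}(\zeta_j-\E_j\zeta_j)=o(r)$ a.s. Hence, uniformly in $j<r$,
\[
\zeta_j+\dots+\zeta_{r-1}\le-\gamma T(r-j)+o(r).
\]
Iterating $|X_{r+1}|\le\e^{\zeta_r}(|X_r|+\veps^{-2}|\pi X_r|)$, we find
\[
|X_r|\le\e^{o(r)}\Big(\e^{-\gamma Tr}|x|+\veps^{-2}\sum_{j<r}\e^{-\gamma T(r-j)}|\pi X_j|\Big).
\]
This proves \eqref{rate} along the times $rT$. By \eqref{p3} and the Borel--Cantelli lemma, a.s.\ $|X(t)|\le r|X_r|$ on $[rT,(r+1)T]$ for all large $r$. So \eqref{rate} holds.

For $0<s\le1/4$, Taylor's formula gives $\E_r\e^{s\zeta_r}\le1-3s\gamma T+C_\veps s^2$. For small $s$ this is at most $\e^{-2s\gamma T}$. If $\pi=0$, it follows that $\E|X_r|^s\le\e^{-2s\gamma Tr}|x|^s$. Using \eqref{p3} and summing over $r$, we get \eqref{sup}.
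\end{proof}

The second term in \eqref{rate} cannot be removed. For every control, $Y=\pi X$ satisfies $|Y|\le|X|$ and
\begin{equation}\label{quot}
\d Y=\sum_{k=0}^m\pi A_k(\La)Y\,\d W_k .
\end{equation}
Suppose that the rates are constant and irreducible, and let $\Psi(t)$ be the fundamental matrix of \eqref{quot} on $\cR^\perp$. By the Furstenberg--Kesten theorem \cite{FK}, the limit
\[
\lambda_*=\lim_{t\to\infty}t^{-1}\log\|\Psi(t)\|
\]
exists a.s.\ and is a constant. Set $\lambda_*=-\infty$ if $\cR=\R^d$.

\begin{thm}\label{kalman}
Consider a linear system with constant irreducible rates that satisfies (H2). This includes every linear system with a scalar noise and no switching, and every such system in which only the actuators switch. The following are equivalent.
\begin{itemize}
\item[(i)] For each initial value, some admissible control gives $\limsup_{t\to\infty}t^{-1}\log|X(t)|<0$ a.s.
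\item[(ii)] $\lambda_*<0$.
\item[(iii)] There is a periodic gain for which \eqref{1.2} has the property in (i), for all initial values and all sufficiently small $\tau$.
\end{itemize}
Moreover, for every $\gamma>0$ the gain can be chosen so that the exponent is at most $\max\{-\gamma,\lambda_*\}$. No choice of admissible controls makes it a.s.\ smaller than $\lambda_*$ for all initial values.
\end{thm}

\begin{proof}
Theorem \ref{main} gives the bound $\max\{-\gamma,\lambda_*\}$, so (ii) implies (iii). Clearly (iii) implies (i). With constant rates, $\Psi$ depends neither on the control nor on $x$. If $\cR\ne\R^d$, some vector $x$ in a basis of $\cR^\perp$ has $\limsup t^{-1}\log|\Psi(t)x|=\lambda_*$ with positive probability. Since $|X(t)|\ge|\Psi(t)x|$, the last assertion follows, and (i) implies (ii).
\end{proof}

For several noises, the dimension restriction in \eqref{closed} is exactly what the moments of order below one require.

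\begin{thm}\label{moment}
Consider a linear system with $M=1$ and any $m$. The following are equivalent.
\begin{itemize}
\item[(i)] $R_1=\R^d$.
\item[(ii)] For all $p\in(0,1)$ and $\gamma>0$, some periodic gain in \eqref{1.2} gives $\E|X(t)|^p\le C\e^{-\gamma t}|x|^p$ for all $x$, all $t$ and all small $\tau$.
\item[(iii)] For all $p\in(0,1)$, $\gamma>0$ and $x$, some admissible control with $\E\int_0^t|u|^2\d s<\infty$ for every $t$ gives $\E|X(t)|^p=O(\e^{-\gamma t})$.
\end{itemize}
\end{thm}

\begin{proof}
Under (i), (H2) holds with $L=1$, the events $G_r$ are certain, and $\pi=0$. So \eqref{p2} and \eqref{p3} give (ii), which implies (iii).

Suppose that $R_1\ne\R^d$. Let $\Pi$ be the orthogonal projection onto $R_1^\perp$ and put $y=\Pi X$. Then
\[
\d y=(\Pi A_0y+\beta)\,\d t+\sum_{k\ge1}(\Pi A_ky+\sigma_k)\,\d W_k .
\]
Here $\beta$ and the matrix $\sigma=(\sigma_1,\dots,\sigma_m)$ range over the linear space
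\[
\big\{\big(\Pi(A_kv+B_kw)\big)_{k=0}^m:\ v\in R_1,\ w\in\R^{d'}\big\}.
\]
By \eqref{closed}, every nonzero element $(\beta,\sigma)$ of this space has $\operatorname{rank}\sigma\ge2$. By compactness of its unit sphere there are $C$ and $c\in(0,1/2)$ such that
\[
|\beta|\le C\|\sigma\|_{\rm HS},\qquad \|\sigma\|_{\rm op}^2\le(1-2c)\|\sigma\|_{\rm HS}^2 .
\]
Take $p=1-c$. Then $\|\sigma\|_{\rm HS}^2-(2-p)\|\sigma\|_{\rm op}^2\ge c\|\sigma\|_{\rm HS}^2$. By It\^o's formula, for $y\neq0$ the drift of $|y|^p$ is at least
\[
p|y|^{p-2}\Big(\frac c2\|\sigma\|_{\rm HS}^2-C|y|\,\|\sigma\|_{\rm HS}-C|y|^2\Big)\ge-C'|y|^p,
\]
where $C'>0$ does not depend on the control.

Let $0<\eta<|y(0)|$, and stop $\e^{C't}|y(t)|^p$ when $|y|$ first equals $\eta$. The integrability of $u$ makes the stopped process a submartingale. Thus $|y(0)|^p\le\e^{C't}(\E|y(t)|^p+\eta^p)$. Letting $\eta\to0$ gives $\E|X(t)|^p\ge\e^{-C't}|\Pi x|^p$, so (iii) fails.
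\end{proof}

Theorem \ref{main} also applies locally to general nonlinear systems.

\begin{cor}
Consider $\d X=\sum_{k=0}^mF_k(X,u,\La)\,\d W_k$, where each $F_k(\cdot,\cdot,i)$ is $C^1$ and vanishes at $(0,0)$. Let the rates be continuous, with $(q_{ij}(0))$ irreducible. Suppose that the linearization at $(0,0)$ has $\cR=\R^d$ and satisfies (H2) for the graph of $(q_{ij}(0))$. Then for every $\gamma>0$ there are a periodic gain and $\tau_0,s,C>0$ such that, for $\tau\le\tau_0$,
\[
\p\big(|X(t)|\le|x|^{1/2}\e^{-\gamma t}\ \text{for all }t\ge0\big)\ge1-C|x|^{s/2}.
\]
\end{cor}

\begin{proof}
Conditions (Q1) and (Q2) hold near the origin. Modify the rates elsewhere so that they hold everywhere, and take the gain of Theorem \ref{main} for the linearization. Compose the nonlinear remainders of the $F_k$ with the radial retraction onto a small ball in $(x,u)$. If the ball is small enough, the resulting functions have Lipschitz constant at most $\tau_0$.

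The proof of Theorem \ref{main} uses only Lemma \ref{period}, so the modified system satisfies \eqref{sup}. Markov's inequality gives the assertion for it. For small $|x|$, the pair $(X,u)$ stays in the ball on the stated event, and there the two systems agree. The other values of $x$ are covered by enlarging $C$.
\end{proof}

Three examples mark the limits of these results.

\begin{exa}[First moments and constant gains]
Let
\[
\d X_1=(X_1+X_3)\,\d t,\qquad \d X_2=X_2\,\d t+X_3\,\d W_1,\qquad \d X_3=u\,\d t .
\]
Here $R_1=\R^3$, so every almost sure decay rate is attainable. But $\E X_2(t)=\e^tx_2$ for every control with $\E\int_0^t|u|^2\d s<\infty$. So no moment of order $p\ge1$ can be stabilized.

The time dependence of the gain is also needed. For a constant row vector $K$, choose $x\ne0$ with $x_3=0$ and $Kx=0$. Then $X(t)=\e^tx$ for every $\tau$.
\end{exa}

\begin{exa}[Two noises]
Let $\d X_k=X_k\,\d t+X_3\,\d W_k$ for $k=1,2$, and $\d X_3=u\,\d t$. Then $\cR=\R^3$, while $R_1$ is the third coordinate axis. For every admissible control, $\e^{-t}(X_1,X_2)$ is a time-changed planar Brownian motion. Started away from the origin, planar Brownian motion neither hits the origin nor converges to it. Hence $\p(X(t)\to0)=0$ whenever $(x_1,x_2)\ne0$.
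\end{exa}

\begin{exa}[Switching without (H2)]
Take $d=M=2$, $q_{12}=q_{21}=1$ and no noise. In mode $1$ let $\dot X=2X+(u,0)$. In mode $2$ let $\dot X=2X+JX$, where $J$ is the rotation by a right angle. Then $\cR=\R^2$.

Start in mode $1$ with $x_2\ne0$. Over two consecutive sojourns of lengths $\theta'$ and $\theta$, the quantity $\log|X_2|$ increases by at least $2(\theta'+\theta)+\log|\sin(\varphi+\theta)|$. Here $\varphi$ is the polar angle on entering mode $2$, which is independent of $\theta$. This lower bound has bounded conditional variance, and its conditional mean is at least
\[
4-\frac{\pi\log2}{1-\e^{-\pi}}>0
\]
(in this formula $\pi=3.14\ldots$). By the strong law for martingales, $X$ is a.s.\ unbounded under every admissible control.
\end{exa}

\begin{rem}
The gains are built by nested limits and may be very large, and we give no useful numerical value of $\tau_0$. We also do not characterize almost sure stabilizability when (H2) fails. The last two examples show that $\cR$ and $\lambda_*$ alone cannot decide it.
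\end{rem}

\section*{Appendix A: Proof of Theorem \ref{ctrl}}

If (H2) holds and $x\in\cR$, Lemma \ref{period} with $p=1/2$ gives
\[
\p(|X(T)|\le\eta)\ge c_0-C_0\veps(|x|/\eta)^{1/2}.
\]
Since $\veps$ is arbitrary, \eqref{null} follows. We prove the converse in two steps.

\medskip
\noindent\textbf{Step 1: the uncontrolled flow.} Fix a mode, and let $\d\Phi=A_0\Phi\,\d t+A_1\Phi\,\d W_1$ with $\Phi(0)=I$. Let $U$ be a subspace, and let $V$ be the largest subspace of $U$ invariant under $A_0$ and $A_1$. Let $\theta$ be exponentially distributed and independent of $W_1$. We claim that
\begin{equation}\tag{A.1}\label{A1}
\lim_{\eta\to0}\ \sup_x\ \p\big(\dist(\Phi(\theta)x,U)<\eta\dist(x,V)\big)=0 .
\end{equation}

Fix $x\notin V$, and put $y(t)=\Phi(t)x$ and $\mathcal T=\{t:y(t)\in U\}$. Let $U'\subset U$ have minimal dimension among the subspaces such that, a.s., $y(t)\in U'$ for a.e.\ $t\in\mathcal T$.

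The quadratic variation of a continuous semimartingale does not charge its zero set. Applying this to the linear forms that vanish on $U'$, we get $A_1y(t)\in U'$ for a.e.\ $t\in\mathcal T$. So $U'\cap A_1^{-1}U'$ has the defining property of $U'$. By minimality, $A_1U'\subset U'$.

The process $\e^{-A_1W_1(t)}y(t)$ therefore lies in $U'$ for a.e.\ $t\in\mathcal T$. It is continuously differentiable, with derivative
\[
\e^{-A_1W_1(t)}\big(A_0-\tfrac12A_1^2\big)y(t).
\]
This derivative must also lie in $U'$ for a.e.\ $t\in\mathcal T$. Hence $A_0y(t)\in U'$ there, and minimality gives $A_0U'\subset U'$.

Thus $U'\subset V$. But $\Phi(t)$ is invertible and preserves $V$, so $y$ never enters $V$. Consequently $\mathcal T$ is a.s.\ Lebesgue null, and $\p(\Phi(\theta)x\in U)=0$.

In \eqref{A1} it suffices to consider unit vectors $x\in V^\perp$. On this compact set, the functions $x\mapsto\p(\dist(\Phi(\theta)x,U)\le\eta)$ are upper semicontinuous and decrease to zero with $\eta$. Dini's theorem gives \eqref{A1}.

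\medskip
\noindent\textbf{Step 2: following the modes.} A \emph{word} is a finite sequence of modes in which consecutive letters are equal or form an edge. Put $V(\emptyset)=\{0\}$. Let $V(i,\omega)$ be the largest subspace of $R_i+V(\omega)$ invariant under $A_0(i)$ and $A_1(i)$. Since $m=1$, the space $R_i$ is itself invariant under these matrices. Hence
\[
R_i\subset V(i,\omega)\subset\cR,\qquad V(i)=R_i,\qquad V(i,i,\omega)=V(i,\omega).
\]
If $V(\omega)=\cR$ for some nonempty word, delete its consecutive repetitions. The spaces attached to its suffixes then satisfy (H2). So if (H2) fails, the $V(\omega)$ are countably many proper subspaces of $\cR$. Choose $x\in\cR$ outside their union, and fix any $T$.

Let $\theta_1<\theta_2<\cdots$ be the times of the Poisson atoms, and let $\theta_0=0$. Fix a word $\omega=(j_0,\dots,j_n)$, and set
\begin{gather*}
\Omega_\omega=\{\theta_n\le T<\theta_{n+1},\ \La(\theta_l)=j_l\text{ for }0\le l\le n\},\\
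D_l=\dist\big(X(\theta_l),V(j_l,\dots,j_n)\big).
\end{gather*}
Then $D_0>0$. On $\{\La(\theta_l)=j_l\}$, the state on $[\theta_l,\theta_{l+1}]$ agrees modulo $R_{j_l}$ with the uncontrolled flow of mode $j_l$ applied to $X(\theta_l)$. That flow and the exponential time $\theta_{l+1}-\theta_l$ are independent of each other and of $\F_{\theta_l}$. For $l<n$, apply \eqref{A1} with $U=R_{j_l}+V(j_{l+1},\dots,j_n)$. It gives
\[
\sup_u\p\big(\La(\theta_l)=j_l,\ D_{l+1}<\eta D_l\big)\longrightarrow0\qquad(\eta\to0).
\]

On $\Omega_\omega$ we also have
\[
|X(T)|\ge\dist(X(T),R_{j_n})\ge D_n\big/\sup_{t\le T}\|\Phi(t)^{-1}\|,
\]
where $\Phi$ is the flow of mode $j_n$ started at time $\theta_n$. The law of the denominator does not depend on $u$. Therefore
\[
\sup_u\p\big(\Omega_\omega,\ |X(T)|<\eta^{n+1}D_0\big)\longrightarrow0\qquad(\eta\to0).
\]
There are finitely many words of each length, and $\p(\theta_n\le T)\to0$ as $n\to\infty$. Summing over words shows that \eqref{null} fails for this $x$ and every $T$. \qed

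\end{document}
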